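# A Short Proof of Invariant Synthesis for Continuous Linear Dynamical Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almagor, Kelmendi, Ouaknine and Worrell proved that one can decide whether a continuous linear dynamical system has an o-minimal inductive invariant that contains a tail of its orbit and avoids a given semi-algebraic set. They also showed that a semi-algebraic invariant can then be computed and that, under Schanuel's conjecture, the existence of an o-minimal invariant for the whole orbit is decidable. We give short proofs of these results. The structure theorem for o-minimal invariants is obtained from a single cell of a cell decomposition. The semi-algebraic invariant is written down directly, from the signs of a chain of polynomials, and involves no approximation. We also reprove the accompanying hardness result.

## 1 Introduction

A *continuous linear dynamical system* (CDS) consists of a differential equation $\dot x=Ax$ and an initial point. The basic safety question for such a system is whether its orbit stays out of a given set $Y$ of error states. When $Y$ is a hyperplane this is the continuous Skolem problem [3, 4], whose decidability is, to our knowledge, still open.

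Safety can be certified by an *inductive invariant*: a set that contains the initial point, that no trajectory leaves, and that misses $Y$. A set that contains only a later point of the orbit is an *eventual invariant*, and certifies safety from that time on. The orbit itself is always invariant, so the search is restricted to a tame class of sets. Almagor, Kelmendi, Ouaknine and Worrell [1] studied this search for the very broad class of sets definable in o-minimal structures.

**Main Contributions.** We give simpler proofs of the main results of [1], in their full generality. For semi-algebraic $Y$, it is decidable whether an o-minimal eventual invariant avoids $Y$, and if one does then a semi-algebraic one can be computed (Theorem 4.3). Under Schanuel's conjecture, o-minimal invariants for the whole orbit can be decided and synthesised (Theorem 3.4). The proof in [1] has two substantial steps, and we replace both.

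The first step shows that every o-minimal invariant contains an *orbit cone*. In [1, 2] the cone is split into rays, and three claims are proved in turn. Each ray is eventually inside or eventually outside the invariant. The second case is impossible, by two density arguments and a lemma from dimension theory. Finally, the entry times of the rays are bounded. We instead take one unbounded open cell, observe that the orbit visits it, and let the flow spread it over the cone. This retains the covering argument from the third claim and makes the rest unnecessary.

The second step produces a semi-algebraic invariant. In [1] the cone is enlarged to a *fat cone*: the real parts of the eigenvalues vary in a rational box subject to their additive relations, and $\log s$ is relaxed to an interval $[\delta,s^\epsilon]$. Separate arguments show that this set is semi-algebraic, that it is invariant, and that it avoids $Y$ for suitable parameters. We use no such enlargement. Once the rotation is factored out, a polynomial evaluated along a trajectory is annihilated by a product of operators $\frac{d}{dt}-\mu$ with $\mu$ real. We apply these factors one at a time, *in increasing order of $\mu$*, and record the eventual signs of the results. The set with those signs is invariant, since a function moving away from zero keeps its sign. There are no parameters to choose, and the same construction serves for both decision and synthesis.

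As a by-product, one semi-algebraic set, depending only on $A$ and $Y$, serves for all initial points at once (Corollary 4.5).

**Related Work.** Orbit cones originate in the work of Almagor, Chistikov, Ouaknine and Worrell on discrete systems [2], which [1] adapts to continuous time. We also take from these papers the idea of eliminating the rotation by quantifying over a torus and then comparing leading terms. Karimov [9] isolates the splitting of a matrix into commuting scaling and rotation parts as the *Decomposition Method*, and explains how the arguments of [2] fit into it. Section 3.1 is the continuous form of that splitting.

Chains of first-order operators are classical in counting the real zeros of exponential sums by Rolle's theorem [14, Part V]. In control theory they define the exponential and high-order barrier functions of Nguyen and Sreenath [12] and Xiao and Belta [17], and Lemma 4.1 is a variant of the invariance statement used there. What we add is that, for a real spectrum and increasing order, these certificates are complete (Lemma 4.2), so that they can replace fat cones. We have not seen this use elsewhere.

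The hardness proof in [1] encloses exponential curves in polynomial tubes. We follow that idea, using a standard tube around an approximate solution; compare Platzer and Qian [13].

Section 2 fixes terminology and lists the results we quote. Section 3 treats cones and the conditional theorem, Section 4 the unconditional theorem, and Section 5 the hardness result.

## 2 Preliminaries

A CDS is a pair $\langle A,x_0\rangle$ with $A\in\mathbb Q^{d\times d}$ and $x_0\in\mathbb Q^d$. We write $x(t)=e^{At}x_0$. A set $X\subseteq\mathbb R^d$ is *stable under* a matrix $M$ if $e^{Mt}X\subseteq X$ for all $t\ge0$. An *invariant from time $u\ge 0$* is a set that is stable under $A$ and contains $x(u)$. An *eventual invariant* is an invariant from some time. A set *avoids* $Y$ if it is disjoint from $Y$.

Let $\mathfrak R_0$ be the ordered field of real numbers and $\mathfrak R_{\exp}$ its expansion by $\exp$. Let $\mathfrak R^{\rm RE}_{\exp}$ be the further expansion by $\sin$ and $\cos$ restricted to $[0,1]$. *Semi-algebraic* means definable in $\mathfrak R_0$. Inputs and outputs of algorithms are formulas without parameters; these can express real algebraic constants. We identify $\mathbb C$ with $\mathbb R^2$.

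A structure on $\mathbb R$ is *o-minimal* if every subset of $\mathbb R$ definable with parameters is a finite union of points and intervals. The three structures above are o-minimal [7]. As in [1], an invariant is *o-minimal* if it is definable in some o-minimal expansion of $\mathfrak R_{\exp}$, and we allow parameters here. Admitting all o-minimal expansions of $\mathfrak R_0$ gives the same class, since adding $\exp$ to such a structure preserves o-minimality [15].

We quote four results.

- **Quantifier elimination** [16]. The theory of $\mathfrak R_0$ has effective quantifier elimination and is decidable.
- **Cell decomposition** [6, Chapter 3]. Let $S\subseteq\mathbb R^m\times\mathbb R$ be definable in an o-minimal structure. Then $\mathbb R^m$ has a finite partition into cells, at least one of them open, with the following property. Over each cell $B$, the graphs of finitely many continuous functions $h_1<\dots<h_k$, where $k\ge0$, cut $B\times\mathbb R$ into bands, and each graph and each band lies inside $S$ or outside $S$.
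- **Kronecker's theorem** [8, Theorem 444]. If $\beta_1,\dots,\beta_m\in\mathbb R$ are linearly independent over $\mathbb Q$, then for every $T$ the points $(e^{i\beta_1t},\dots,e^{i\beta_mt})$ with $t\ge T$ are dense in the torus $\{z\in\mathbb C^m:|z_1|=\dots=|z_m|=1\}$.
- **Conditional decidability** [11], [10, Theorem 3.1]. Schanuel's conjecture over $\mathbb C$ implies that the theory of $\mathfrak R^{\rm RE}_{\exp}$ is decidable. This is used only in Theorem 3.4.

An *exponential polynomial* is a finite sum of terms $c\,t^ke^{\mu t}$ with $c,\mu\in\mathbb R$ and $k\in\mathbb N$. We collect like terms and call the $\mu$ that remain its *exponents*. A nonzero exponential polynomial is asymptotic, as $t\to\infty$, to its term with the lexicographically largest pair $(\mu,k)$. So every exponential polynomial has an *eventual sign* in $\{-1,0,1\}$, which is $0$ only for the zero function. This sign is computable when the coefficients and exponents are algebraic.

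## 3 Orbit Cones

In this section we split the flow into a rotation and a part with real spectrum, define the cones, and show that every o-minimal eventual invariant contains one.

### 3.1 Separating Rotation from Growth

For each eigenvalue $\lambda$ of $A$, let $\Pi_\lambda$ be the projection of $\mathbb C^d$ onto the generalised eigenspace of $\lambda$ along the other generalised eigenspaces. Since $A$ is real, $\overline{\Pi_\lambda}=\Pi_{\bar\lambda}$.

Choose real algebraic numbers $\beta_1,\dots,\beta_m$, linearly independent over $\mathbb Q$, such that
$$\operatorname{Im}\lambda=n_\lambda\cdot\beta\quad\text{with } n_\lambda\in\mathbb Z^m$$
for every $\lambda$. To do so, take a basis of the rational span of the imaginary parts and divide it by a common denominator. If all eigenvalues are real, take $m=1$ and $\beta_1=1$. Independence gives $n_{\bar\lambda}=-n_\lambda$. All these data are computable by linear algebra in a number field.

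Let $\mathbb T\subseteq\mathbb C^m$ be the torus, a group under coordinatewise multiplication. For $z\in\mathbb T$ and $t\in\mathbb R$, using multi-index notation, put
$$R(z)=\sum_\lambda z^{n_\lambda}\Pi_\lambda,\qquad H=A-\sum_\lambda i\,(\operatorname{Im}\lambda)\,\Pi_\lambda,\qquad \gamma(t)=(e^{i\beta_1t},\dots,e^{i\beta_mt}).$$

**Proposition 3.1.** *The matrix $H$ has real algebraic entries and real eigenvalues. The map $R$ is a semi-algebraic homomorphism from $\mathbb T$ onto a group $G$ of real matrices that commute with $H$. Moreover, $e^{At}=R(\gamma(t))\,e^{Ht}$.*

*Proof.* In both sums, conjugation exchanges the terms of $\lambda$ and $\bar\lambda$, so $R(z)$ and $H$ are real. The entries of $R(z)$ are polynomials in $z$ and $\bar z=z^{-1}$ with algebraic coefficients. The other claims can be checked on the generalised eigenspace of each $\lambda$. There $R(z)$ is the scalar $z^{n_\lambda}$, the matrix $R(\gamma(t))$ is the scalar $e^{it\operatorname{Im}\lambda}$, and $H=A-i\operatorname{Im}\lambda$ has the single eigenvalue $\operatorname{Re}\lambda$. ∎

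In particular, the entries of $e^{Ht}$ are computable exponential polynomials with algebraic coefficients and exponents.

### 3.2 Cones Inside O-minimal Invariants

Put $y(t)=e^{Ht}x_0$ and $\Phi(z,t)=R(z)\,y(t)$. The map $\Phi$ is definable in $\mathfrak R_{\exp}$, and Proposition 3.1 gives
$$x(t)=\Phi(\gamma(t),t),\qquad e^{As}\,\Phi(z,t)=\Phi(\gamma(s)z,\ t+s).\tag{1}$$

**Definition 3.2.** The *orbit cone* from time $T\ge0$ is
$$\mathcal C_T=\Phi(\mathbb T\times[T,\infty))=\{g\,y(t): g\in G,\ t\ge T\}.$$

This is the cone of [1] in different notation. By (1), it is an invariant from time $T$.

**Theorem 3.3.** *If $\mathcal I$ is an o-minimal invariant from time $u$, then $\mathcal C_T\subseteq\mathcal I$ for some $T\ge u$.*

*Proof.* Let $\kappa:\mathbb R^m\to\mathbb T$ be the open semi-algebraic map with coordinates $(1+iv_j)/(1-iv_j)$. Apply cell decomposition to the definable set $\{(v,t):\Phi(\kappa(v),t)\in\mathcal I\}$, and consider the top band over an open cell. Its lower boundary, if it has one, is continuous and hence locally bounded. So the band contains $B\times[T_1,\infty)$ for some open ball $B$ and some $T_1\ge u$. With $U=\kappa(B)$, the set
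$$\Phi(U\times[T_1,\infty))$$
therefore lies inside $\mathcal I$ or outside $\mathcal I$. By Kronecker's theorem, $\gamma(t)\in U$ for some $t\ge T_1$. The set then contains $x(t)\in\mathcal I$, so it lies inside $\mathcal I$.

The open sets $\gamma(s)U$ with $s\ge0$ cover $\mathbb T$, because for each $z$ Kronecker's theorem gives some $\gamma(s)\in zU^{-1}$. By compactness, there is an $L$ such that those with $0\le s\le L$ already cover $\mathbb T$. Given $z\in\mathbb T$ and $t\ge T_1+L$, write $z=\gamma(s)w$ with $w\in U$ and $0\le s\le L$. Then
$$\Phi(z,t)=e^{As}\,\Phi(w,t-s)\in e^{As}\mathcal I\subseteq\mathcal I.$$
Thus $T=T_1+L$ works. ∎

The results on invariants for the whole orbit follow. For an integer $T\ge0$, let $\mathcal I_T=\mathcal C_T\cup x([0,T])$.

**Theorem 3.4.** *Each $\mathcal I_T$ is an invariant from time $0$ definable in $\mathfrak R^{\rm RE}_{\exp}$, and every o-minimal invariant from time $0$ contains some $\mathcal I_T$. Assuming Schanuel's conjecture, given a CDS and an $\mathfrak R^{\rm RE}_{\exp}$-definable set $Y$, one can decide whether an o-minimal invariant from time $0$ avoids $Y$, and compute one if so.*

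*Proof.* The set $\mathcal I_T$ is the union of the cone and the whole orbit, so it is an invariant from time $0$. Choose a positive integer $N\ge T\max_j|\beta_j|$. The identity $\gamma(t)=\gamma(t/N)^N$ defines $\gamma$ on $[0,T]$ from restricted sine and cosine. So $\mathcal I_T$ is definable, effectively in $T$. The containment claim follows from Theorem 3.3, since the cones shrink as $T$ grows.

For the algorithm, first decide the sentence $\exists T\ge0\ (\mathcal C_T\cap Y=\emptyset)$. If it is false, answer no, by Theorem 3.3. Otherwise test $T=0,1,2,\dots$ until $\mathcal C_T$ avoids $Y$. For this fixed $T$, decide whether $x([0,T])$ meets $Y$. If it does, answer no. If it does not, output $\mathcal I_T$. ∎

The cone and the initial segment are tested separately because the segments are in general not definable uniformly in $T$.

## 4 Semi-algebraic Error Sets and Sign Chains

We now prove the unconditional theorem. We first build sets that are stable under $H$ and on which a given polynomial has constant sign. The rotation is restored afterwards by applying $G$.

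### 4.1 Stable Sign Conditions

Let $p$ be a polynomial on $\mathbb R^d$ with integer coefficients. Expanding $p(e^{Ht}v)$ gives a finite sum of terms $c(v)\,t^ke^{\mu t}$, where each $c$ is a polynomial and each $\mu$ is real algebraic. The operator $(\frac d{dt}-\mu)^{k+1}$ annihilates such a term. We can therefore compute real algebraic numbers
$$\mu_1\le\mu_2\le\dots\le\mu_n$$
such that $\prod_j(\frac d{dt}-\mu_j)$ annihilates $p(e^{Ht}v)$ for every $v$. The *chain* of $p$ is the sequence of polynomials
$$p_0=p,\qquad p_j(v)=\nabla p_{j-1}(v)\cdot Hv-\mu_j\,p_{j-1}(v)\quad(1\le j\le n).$$

For any $v$, the functions $f_j(t)=p_j(e^{Ht}v)$ satisfy $f_j=(\frac d{dt}-\mu_j)f_{j-1}$. Hence $f_n=0$ for every $v$, so $p_n=0$. We use the recurrence in the form
$$\frac d{dt}\Big(e^{-\mu_jt}f_{j-1}(t)\Big)=e^{-\mu_jt}f_j(t).\tag{2}$$

Call $\sigma=(\sigma_0,\dots,\sigma_n)\in\{-1,0,1\}^{n+1}$ *aligned* if $\sigma_j\in\{0,\sigma_{j-1}\}$ for $1\le j\le n$. Define the semi-algebraic set
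$$K(p,\sigma)=\{v\in\mathbb R^d:\operatorname{sgn}p_j(v)=\sigma_j\text{ for }0\le j\le n\}.$$

**Lemma 4.1.** *If $\sigma$ is aligned, then $K(p,\sigma)$ is stable under $H$.*

*Proof.* Let $v\in K(p,\sigma)$. We show by downward induction on $j$ that $f_j$ has sign $\sigma_j$ throughout $[0,\infty)$. This holds for $j=n$, since $f_n$ is constant. Suppose it holds for some $j\ge1$. The function $e^{-\mu_jt}f_{j-1}(t)$ has sign $\sigma_{j-1}$ at $t=0$. By (2), its derivative has the constant sign $\sigma_j\in\{0,\sigma_{j-1}\}$. So it is constant or moves away from zero, and in either case it keeps its sign. ∎

**Lemma 4.2.** *For every $v\in\mathbb R^d$, the eventual signs $\sigma_0,\dots,\sigma_n$ of $f_0,\dots,f_n$ form an aligned vector.*

*Proof.* Fix $j\ge1$. The function $f_{j-1}$ is annihilated by $\prod_{l\ge j}(\frac d{dt}-\mu_l)$, so its exponents are among $\mu_j,\dots,\mu_n$. By our ordering they are all at least $\mu_j$. Thus $g(t)=e^{-\mu_jt}f_{j-1}(t)$ has no negative exponent, and so either $g$ is constant or $|g(t)|\to\infty$. By (2), $\sigma_j$ is the eventual sign of $g'$. In the first case this is $0$. In the second it must be the eventual sign of $g$, which is $\sigma_{j-1}$. ∎

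### 4.2 Deciding and Constructing the Invariant

**Theorem 4.3.** *For a CDS $\langle A,x_0\rangle$ and a semi-algebraic set $Y$, the following are equivalent:*

1. *some o-minimal eventual invariant avoids $Y$;*
2. *some cone avoids $Y$;*
3. *some semi-algebraic eventual invariant avoids $Y$.*

*These conditions are decidable. When they hold, one can compute a semi-algebraic set $\mathcal I$ and an integer $T$ such that $\mathcal I$ is an invariant from time $T$, contains $\mathcal C_T$, and avoids $Y$.*

*Proof.* The set $GY=\{gv:g\in G,\ v\in Y\}$ is semi-algebraic. By quantifier elimination, compute a finite set $P$ of integer polynomials whose signs determine membership in $GY$. For each $p\in P$, compute its chain and the vector $\sigma^p$ of eventual signs of the functions $p_j(y(t))$. Put
$$K=\bigcap_{p\in P}K(p,\sigma^p),\qquad \mathcal I=GK.$$
Both sets are semi-algebraic and computable. By construction, $y(t)\in K$ for all large $t$. By Lemmas 4.1 and 4.2, $K$ is stable under $H$. Hence, for $t\ge0$,
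$$e^{At}\mathcal I=R(\gamma(t))\,G\,e^{Ht}K\subseteq GK=\mathcal I.$$
Whenever $y(T)\in K$ we also have $x(T)\in\mathcal C_T\subseteq\mathcal I$. So $\mathcal I$ is a semi-algebraic eventual invariant.

Clearly (3) implies (1), and (1) implies (2) by Theorem 3.3. Assume (2). As $G$ is a group, $y(t)\notin GY$ for all large $t$, so $K$ has a point outside $GY$. Every $p\in P$ has constant sign on $K$, so all of $K$ lies outside $GY$. Equivalently, $\mathcal I$ avoids $Y$, and this gives (3).

All three conditions are therefore equivalent to $\mathcal I\cap Y=\emptyset$, which is a sentence of $\mathfrak R_0$ and so can be decided.

It remains to find $T$. Discarding the functions $p_j(y(t))$ that vanish identically, the condition $y(T)\in K$ is a finite conjunction of strict inequalities between computable real numbers. It holds for all large $T$. For $N=1,2,\dots$, evaluate these numbers to within $1/N$ at each integer $T$ with $0\le T\le N$, and stop when all the inequalities are confirmed at some $T$. ∎

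**Example 4.4.** The system $\dot a=a$, $\dot b=c$, $\dot c=0$ started at $(1,0,1)$ has orbit $(e^t,t,1)$. Here $H=A$ and $G$ is trivial. Let $Y=\{a\le10b^2\}$ and $p=a-10b^2$. Taking $(\mu_1,\dots,\mu_4)=(0,0,0,1)$ gives the chain
$$a-10b^2,\qquad a-20bc,\qquad a-20c^2,\qquad a,\qquad 0.$$
The construction returns $\{a>10b^2,\ a>20bc,\ a>20c^2,\ a>0\}$, which avoids $Y$ and is an invariant from time $6$.

The initial point enters the construction only through the choice of signs. This gives a uniform version of the theorem, in which we allow real initial points.

**Corollary 4.5.** *From $A$ and a semi-algebraic set $Y$ one can compute a semi-algebraic set $\mathcal I^*$ that is stable under $A$, avoids $Y$, and has the following property. For every $x_0\in\mathbb R^d$, some o-minimal eventual invariant of $\langle A,x_0\rangle$ avoids $Y$ if and only if the orbit of $x_0$ enters $\mathcal I^*$.*

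*Proof.* There are finitely many sets $G\bigcap_{p\in P}K(p,\sigma^p)$ in which all the $\sigma^p$ are aligned, and each is stable under $A$. Let $\mathcal I^*$ be the union of those that avoid $Y$. If the orbit enters $\mathcal I^*$, then $\mathcal I^*$ is the required invariant. Conversely, the proofs above use the rationality of $x_0$ only for effectiveness. So if an o-minimal eventual invariant avoids $Y$, then the set $\mathcal I$ of Theorem 4.3 avoids $Y$ and is one of the members of the union. ∎

## 5 A Reduction from Zeros on a Bounded Interval

The last result of [1] shows that semi-algebraic invariants for the whole orbit encode a case of the bounded continuous Skolem problem. We include a short proof, which is independent of Sections 3 and 4.

**Theorem 5.1.** *Let $f(t)=\sum_j a_je^{\rho_jt}$ with real algebraic $a_j,\rho_j$, and let $t_0\ge0$ be rational. One can construct a CDS and a semi-algebraic set $Y$ such that some semi-algebraic invariant from time $0$ avoids $Y$ if and only if $f$ has no zero in $[0,t_0]$.*

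*Proof.* Take a monic $q\in\mathbb Q[X]$ that vanishes at every $\rho_j$. Let $M$ be the rational matrix of multiplication by $X$ on $\mathbb R[X]/(q)$ in the monomial basis, and let $w_0$ be the class of $1$. The linear form $\ell(w)=\sum_ja_jw(\rho_j)$ has real algebraic coefficients and satisfies $\ell(e^{Mt}w_0)=f(t)$. Consider
$$\dot w=Mw,\quad\dot\tau=c,\quad\dot c=0,\qquad Y=\{(w,\tau,c):\ell(w)=0,\ 0\le\tau\le t_0\},$$
with initial point $(w_0,0,1)$. If $f$ has a zero in $[0,t_0]$, then the orbit meets $Y$, and no invariant from time $0$ avoids $Y$.

Otherwise, by compactness, there is $\eta>0$ such that $\ell(w)\neq0$ whenever $\|w-e^{M\tau}w_0\|\le\eta$ for some $\tau\in[0,t_0]$. Here we use the Euclidean norm and its operator norm. Take an integer $k\ge(\|M\|+2)(1+t_0)$ and put $r(\tau)=\epsilon(1+\tau)^k$, with $\epsilon>0$ rational and small enough that $2r(t_0)\le\eta$. Let $b(\tau)$ be a Taylor polynomial of $e^{M\tau}w_0$ at $0$ of sufficiently high degree. Then on $[0,t_0]$,
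$$\|b'-Mb\|\le\epsilon,\qquad r'\ge\|M\|\,r+2\epsilon.$$
Define the semi-algebraic set
$$\mathcal I=\{(w,\tau,1):0\le\tau\le t_0,\ \|w-b(\tau)\|\le r(\tau)\}\ \cup\ \{(w,\tau,1):\tau>t_0\}.$$

Along a trajectory with $c=1$ and $0\le\tau\le t_0$, the vector $\delta=w-b(\tau)$ satisfies $\|\dot\delta\|\le\|M\|\|\delta\|+\epsilon$. So $\|\delta\|-r(\tau)$ has negative derivative wherever it vanishes, and no trajectory leaves $\mathcal I$. Since $b(0)=w_0$, the set $\mathcal I$ contains the whole orbit. If $(w,\tau,1)\in\mathcal I$ and $\tau\le t_0$, then both $w$ and $e^{M\tau}w_0$ are within $r(\tau)$ of $b(\tau)$, and hence within $\eta$ of each other. Thus $\mathcal I$ avoids $Y$. ∎
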